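\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\EE}{\widehat{\mathcal{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\numberwithin{equation}{section}

\begin{document}
\title{Logarithmic growth filtrations without Frobenius structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chiarellotto--Tsuzuki conjecture, and Dwork's specialization conjecture with equal endpoints, are known for $p$-adic differential equations that are fixed by Frobenius. We prove both for almost every member of a family of equations on which Frobenius only preserves a probability measure. Lyapunov exponents take the place of Frobenius slopes. In particular, both conjectures hold for almost every hypergeometric equation with parameters in $\Z_p$, in every rank and for every $p$. We also prove a form of Dwork's conjecture, valid at each radius, for every solvable equation with rational function coefficients.
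\end{abstract}

\tableofcontents

\section*{Introduction}

If all solutions of a $p$-adic differential equation with bounded coefficients converge on the open unit disc, then they grow at most logarithmically at the boundary. B.~Dwork recorded the orders of growth in a Newton polygon (\cite{Dw1,Dw2}). He asked how this polygon is related to Frobenius, and how it behaves under specialization. For equations with a Frobenius structure, B.~Chiarellotto and N.~Tsuzuki gave precise conjectures (\cite{CT1,CT2}), and S.~Ohkubo proved them (\cite{Oh2}).

Dwork's subject was equations with rational function coefficients, and among these a Frobenius structure is exceptional. For example, every hypergeometric equation with parameters in $\Z_p$ is solvable, while the classical Frobenius structures require rational parameters. In general, Frobenius shifts the $p$-adic digits of the parameters and so carries one equation to another. We show that the theory survives in this situation: it is enough that Frobenius preserve a probability measure.

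Let $K$ be a complete discretely valued field of characteristic $(0,p)$, and let $q$ be a power of $p$. All logarithms are to the base $q$. Put $R=\mathcal{O}_K[\![t]\!][1/p]$, and let $|\cdot|_r$ be the Gauss norm of radius $r$. A system $y'=Gy$ with $G\in\M_d(R)$ is {\it solvable} if its formal solutions converge for $|t|<1$. The {\it order} of a solution $y\ne0$ is
\[
\ord(y)=\limsup_{r\to1}\frac{\log|y|_r}{\ell(r)},\qquad \ell(r)=\log\frac1{1-r}.
\]
Equivalently, it is the infimum of the $\lambda\ge0$ for which the $i$-th Taylor coefficient of $y$ is $O(i^\lambda)$. The jumps of the filtration by order are the slopes of the {\it special log-growth polygon}. The same construction on Dwork's generic disc gives the {\it generic log-growth polygon}. Both polygons start at the origin. Dwork's conjecture, in the form of \cite[Conjecture 2.7]{CT2}, is the assertion
\begin{enumerate}
\item[(Dw)] the special polygon lies on or above the generic polygon, and the two have the same endpoints.
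\end{enumerate}
We say that $G$ has {\it regular growth} if there are a basis of solutions $y_i$ and real numbers $\nu_i$ such that, uniformly in $(c_i)\in K^d\setminus\{0\}$,
\[
\log\Big|\sum_ic_iy_i\Big|_r=\max_i\big(\log|c_i|+\nu_i\ell(r)\big)+o(\ell(r)).
\]
The $\nu_i$ are then the slopes.

Fix a $q$-power Frobenius lift $\varphi$ on $R$, and an ergodic measure-preserving transformation $T$ of a probability space $\Omega$. A {\it Frobenius family} consists of systems $G_\omega$ and matrices $B_\omega\in\GL_d(R)$, for $\omega\in\Omega$, such that
\[
\Phi:y\longmapsto B_\omega\varphi(y)
\]
carries solutions of $G_{T\omega}$ to solutions of $G_\omega$. We require measurability, and integrability of $\log|B_\omega^{\pm1}|_1$ (Definition \ref{dfn:family}). When $\Omega$ is a point, this is a $(\varphi,\nabla)$-module.

Let $\lambda_{\max}$ be the top Lyapunov exponent of $\Phi$ for the norm $|\cdot|_1$. For a solution $y\neq0$, put
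\[
\chi(y)=\lim_{n\to\infty}\frac1n\log|(\Phi^{-n}y)(0)|.
\]
The family is {\it pure of bounded quotient} (PBQ) if $\Phi$ has a single Lyapunov exponent on the bounded solutions on the generic disc (Definition \ref{dfn:PBQ}). For a $(\varphi,\nabla)$-module these notions are the largest generic Frobenius slope, the Frobenius slope of $y$, and the PBQ condition of \cite{CT2}.

\begin{theorem}[Chiarellotto--Tsuzuki conjecture for families]\label{thm:CT}
In a PBQ Frobenius family, almost every $G_\omega$ has regular growth, and each of its solutions $y\ne0$ satisfies
\[
\ord(y)=\lambda_{\max}+\chi(y).
\]
The same holds on the generic disc, and {\rm(Dw)} holds for almost every $G_\omega$.
\end{theorem}

The case of a point gives Theorem 1 of \cite{Oh2} (Remark \ref{rem:point}). Our proof is new in that case too. It uses neither extended Robba rings nor slope filtration theorems.

For the equations that Dwork considered, the PBQ hypothesis can be dropped. We call a family {\it overconvergent} if the $G_\omega$ are matrices of rational functions and the $B_\omega$ are approximated by rational functions at a geometric rate (Definition \ref{dfn:oc}).

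\begin{theorem}[Dwork's conjecture for families]\label{thm:Dw}
In an overconvergent Frobenius family, almost every $G_\omega$ has regular growth on the special and on the generic disc, and satisfies {\rm(Dw)}. Both polygons are almost everywhere constant.
\end{theorem}

The equality of the endpoints comes from a statement in which neither Frobenius nor a measure appears. Let $\sigma_j(r)$ be the sum of the logarithms of the $j$ largest singular values of the norm $|y|_r$ with respect to the norm $|y(0)|$ on the solution space. Let $\sigma_j^{\gen}(r)$ be its analogue on the generic disc. After division by $\ell(r)$, these numbers describe the two polygons at radius $r$.

\begin{theorem}[Dwork's conjecture at each radius]\label{thm:radius}
Let $G\in\M_d(R)$ be any solvable system of rational functions, with numerators and common denominator of degree at most $e$. Then, for $0<r<1$,
\[
\sigma_j(r)\le\sigma_j^{\gen}(r)\quad(1\le j\le d),\qquad \sigma_d^{\gen}(r^{e+1})\le\sigma_d(r).
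\]
\end{theorem}

Our main example is the family
\[
L_{a,b}=\prod_{i=1}^d(\theta+b_i)-x\prod_{i=1}^d(\theta+a_i+1),\qquad\theta=x\frac d{dx}.
\]

\begin{theorem}\label{thm:hyp}
Let $p$ be any prime and $d\ge1$. For Haar-almost every $(a,b)\in\Z_p^{2d}$, and on every residue disc over $\overline{\mathbb F}_p\setminus\{0,1\}$, the equation $L_{a,b}y=0$ satisfies the conclusions of Theorems \ref{thm:CT} and \ref{thm:Dw}.
\end{theorem}

The closest earlier work without Frobenius structures is that of Y.~Andr\'e on the semicontinuity of the polygons, normalized at their right endpoints (\cite{And}). We do not use it. Andr\'e asked whether the other endpoints agree. Ohkubo gave a counterexample with lacunary coefficients, and suggested that equality is a special feature of Frobenius structures (\cite{Oh1}). Theorem \ref{thm:radius} shows that rational coefficients and regular growth already force it.

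Our results have two limits. First, Theorems \ref{thm:CT}, \ref{thm:Dw} and \ref{thm:hyp} hold almost everywhere. For an arbitrary single equation we prove only Theorem \ref{thm:radius}. Second, we work on discs without singularities, so we do not extend the theorem of \cite{Oh2} over the bounded Robba ring.

\subsection*{Structure of the paper}

Part I proves Theorem \ref{thm:CT}. We collect facts on norms in \S\ref{sec:norms}, introduce families in \S\ref{sec:fam}, prove the key estimate in \S\ref{sec:bd}, and iterate it in \S\ref{sec:pf}. Part II proves Theorems \ref{thm:radius}, \ref{thm:Dw} and \ref{thm:hyp} in \S\S\ref{sec:vol}, \ref{sec:reg} and \ref{sec:hyp} respectively. In \S\ref{sec:ex} we compute an example.

\subsection*{Strategy of proof}

Step 1 (bounded directions): By Cauchy's inequality, every solution satisfies $|y^{(k)}/k!|_r\le r^{-k}|y|_r$. For $r$ near $1$, this forces the vector $y$ to point almost in the direction of a bounded generic solution, however fast $y$ grows. Under the PBQ hypothesis, $\Phi^m$ expands all such directions by about $q^{m\lambda_{\max}}$. Hence it expands every solution by about this factor near the boundary.

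Step 2 (iteration): The radius at which Step 1 applies depends on $\omega$, and we have no control over it. However, bounds that hold for every solution can be multiplied. So we may apply Step 1 to most blocks of $m$ steps and trivial bounds to the others. Birkhoff's theorem then gives Theorem \ref{thm:CT}.

Step 3 (removing PBQ): We iterate $\Phi$ backwards along an orbit of $T$. The resulting flag is an ergodic counterpart of the reverse filtration of A.~J.~de Jong (\cite{dJ}), whose use for log-growth is an idea of \cite{Oh2}. It yields regular growth, and Theorem \ref{thm:radius} then yields (Dw).

\subsection*{Notation and terminology}
\begin{enumerate}
\item[(1)] We normalize $|p|=1/p$. Let $\pi$ be a uniformizer of $K$, and $K\{t\}$ the ring of analytic functions on $|t|<1$. We put $|\sum a_it^i|_r=\sup|a_i|r^i$, so that $|f|_0=|f(0)|$. Vectors and matrices carry the maximum norm.
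\item[(2)] The lift $\varphi$ acts on $K$ by an isometric automorphism, and $\varphi(t)\in t^q+\pi t\mathcal{O}_K[\![t]\!]$. Fix $r_0<1$ with $r_0^{q-1}>|\pi|$, and put $r_n=r_0^{1/q^n}$. Then $\ell(r_n)=n+O(1)$, and
\[
|\varphi(f)|_{r^{1/q}}=|f|_r\qquad(r\ge r_0).
\]
As $|y|_r$ increases with $r$, regular growth may be checked on radii $r_{n_k}$ with $n_k\to\infty$ and $n_{k+1}/n_k\to1$.
\item[(3)] For a system $G$, define $G_0=I$ and $(k+1)G_{k+1}=G_k'+G_kG$. Solutions satisfy $y^{(k)}/k!=G_ky$, and $Y=\sum G_k(0)t^k$ is a fundamental matrix.
\item[(4)] Let $\mathcal E$ be the completion of the fraction field of $R$ for $|\cdot|_1$. Let $\EE$ be the completed direct limit of $\mathcal E$ under $\varphi$. It is discretely valued, and $\varphi$ is bijective on it. Define $\tau:R\to\mathcal{O}_{\EE}[\![z]\!][1/p]$ by $\tau(f)=\sum f^{(k)}z^k/k!$. Then $|\tau(f)|_r=|f|_1$ for $0\le r\le1$. The {\it generic system} is $\tau(G)$, and its fundamental matrix is $\sum G_kz^k$. Passing from $\mathcal E$ to $\EE$ does not change its polygon (\cite[Proposition 1.10]{CT1}).
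\item[(5)] A matrix over $R$ has {\it degree at most $e$} if it equals $P/h$, where $P$ is a polynomial matrix, $h\in1+t\mathcal{O}_K[t]$, and $\deg P,\deg h\le e$. Every matrix of rational functions in $R$ has this form. If $f\in R$ has degree at most $e$, then $|f|_r\ge r^e|f|_1$.
\end{enumerate}

\part{The comparison theorem}

\section{Sequences of norms}\label{sec:norms}

In this section, $L$ is a spherically complete field and $V$ is an $L$-vector space of dimension $d$. All norms are ultrametric.

Two norms $N,N'$ on $V$ have a common orthogonal basis $(e_i)$ (\cite[\S1]{BE}). Let $s(N'/N)=(s_1\ge\dots\ge s_d)$ be the list of the numbers $\log(N'(e_i)/N(e_i))$. Put $\Delta(N,N')=\sup|\log(N'/N)|$. We use the following standard facts.
\begin{enumerate}
\item[(N1)] By the min-max principle, $s(N'/N)$ is $1$-Lipschitz in each norm for the distance $\Delta$.
\item[(N2)] A {\it matrix norm} on $L^d$ is a norm $N'(v)=\sup_ic_i|H_iv|$, given by countably many rows $H_i$ with weights $c_i>0$. If $N$ is the maximum norm, then $q^{s_1+\dots+s_j}$ is the supremum of the absolute values of the $j\times j$ minors of $(H_i)$, each multiplied by the weights of its rows. This follows from Gaussian elimination in an orthogonal basis.
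\item[(N3)] The entries of $s(\max(N,cN')/N)$ have sum $\sum_i\max(0,s_i+\log c)$. Thus, for two matrix norms, $s(N'/N)$ is determined by the absolute values of the minors formed from the rows of both.
\end{enumerate}

Let $F$ be a flag $0=F_0\subset\dots\subset F_h=V$, with repetitions allowed, and let $\mu=(\mu_1<\dots<\mu_h)$. Put
\[
N[F,\mu](v)=\max_iq^{\mu_i}\dist_N(v,F_{i-1}).
\]
An $N$-orthogonal basis adapted to $F$ is orthogonal for $N[F,\mu]$. The norm of a basis vector in $F_i\setminus F_{i-1}$ is multiplied by $q^{\mu_i}$.

The next lemma is the deterministic part of the multiplicative ergodic theorem (cf.\ \cite{Rag,Kai,PW}). We give a proof because we need a uniform version over fields that are not locally compact.

\begin{lem}\label{lem:flag}
Let $\kappa=(\kappa_1\ge\dots\ge\kappa_d)$ have entries among the $\mu_i$. Let $N,N_1,N_2,\dots$ be norms on $V$ such that
\[
\|s(N_n/N)-n\kappa\|_\infty\le n\delta_n,\qquad\Delta(N_n,N_{n+1})\le n\delta_n,
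\]
where $\delta_n\to0$. Put $F_i=\{v;\ \limsup n^{-1}\log N_n(v)\le\mu_i\}$. Then $\dim F_i=\#\{j;\ \kappa_j\le\mu_i\}$, and
\[
\Delta(N_n,N[F,n\mu])\le n\delta_n',
\]
where $\delta_n'\to0$ depends only on $\mu$ and on the sequence $(\delta_n)$.
\end{lem}

\begin{proof}
A common orthogonal basis of $N$ and $N_m$ gives a flag $F(m)$ of the stated dimensions with $\Delta(N_m,N[F(m),m\mu])\le m\delta_m$. Choose $\varepsilon>0$ so small that the numbers $\mu_i'=\mu_i-5\varepsilon i$ are strictly increasing. For $m$ beyond a bound depending only on $\varepsilon$, $\mu$ and $(\delta_n)$, we have
\[
\Delta\big(N[F(m),m\mu],N[F(m+1),m\mu]\big)\le5\varepsilon m.
\]
Let $n\le m$, $j<i$ and $v\in F_j(m)$. Then
\[
\dist_N(v,F_{i-1}(m+1))\le q^{m(\mu_j-\mu_i+5\varepsilon)}N(v)\le q^{n(\mu_j'-\mu_i')}N(v).
\]
The first inequality shows that the flags $F(m)$ converge to a flag $F(\infty)$. Applying the second to an orthogonal basis adapted to $F(m)$, we get $N[F(m+1),n\mu']\le N[F(m),n\mu']$. By symmetry, these two norms are equal.

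Hence $N[F(n),n\mu']=N[F(\infty),n\mu']$ for $n$ beyond the same bound. It follows that $\Delta(N_n,N[F(\infty),n\mu])\le(1+10h)\varepsilon n$. Since $\varepsilon$ is arbitrary, $F(\infty)=F$ and the lemma follows.
\end{proof}

Changing $N$ changes $N[F,n\mu]$ by a bounded factor. So in the situation of the lemma, {\it every} basis adapted to $F$ is orthogonal for $N_n$ up to a factor $q^{o(n)}$.

\section{Frobenius families}\label{sec:fam}

Let $(\Omega,\mathbb P)$ be a standard probability space and $T$ an ergodic measure-preserving transformation. By passing to the natural extension, we may and do assume in the general theory that $T$ is invertible.

\begin{dfn}\label{dfn:family}
A {\it Frobenius family} is given by $G_\omega\in\M_d(R)$ and $B_\omega\in\GL_d(R)$, for almost all $\omega$, with the following properties.
\begin{enumerate}
\item[(a)] $B_\omega'=G_\omega B_\omega-\varphi(t)'B_\omega\varphi(G_{T\omega})$.
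\item[(b)] Let $f_\omega\in R$ be obtained from the entries of finitely many $G_{T^i\omega}$ and $B_{T^i\omega}^{\pm1}$ by a fixed expression in $\Q$-algebra operations, $d/dt$ and $\varphi$. Then $\omega\mapsto|f_\omega|_r$ is measurable for each $r\in[0,1]$.
\item[(c)] The function $b(\omega)=\log\max(|B_\omega|_1,|B_\omega^{-1}|_1)$ is integrable.
\end{enumerate}
\end{dfn}

Along one orbit of $T$ this is a chain of Frobenius antecedents, that is, a weak Frobenius structure in the sense of Christol (\cite{Chr}). By (N2), (N3) and (b), the singular values of all matrix norms below are measurable functions of $\omega$.

Let $\Sol_\omega$ be the space of formal solutions of $G_\omega$, and put
\[
B_\omega^{(n)}=B_\omega\varphi(B_{T\omega})\cdots\varphi^{n-1}(B_{T^{n-1}\omega}).
\]
By (a), the map $\Phi^n(y)=B^{(n)}_\omega\varphi^n(y)$ is a semilinear bijection $\Sol_{T^n\omega}\to\Sol_\omega$. Equivalently,
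\begin{equation}\label{eq:Y}
Y_\omega=B^{(n)}_\omega\,\varphi^n(Y_{T^n\omega})\,B^{(n)}_\omega(0)^{-1}.
\end{equation}

\begin{lem}[Dwork's trick]
Almost every $G_\omega$ is solvable.
\end{lem}

\begin{proof}
The radius of convergence of $Y_\omega$ has a positive lower bound depending only on $|G_\omega|_1$. By recurrence, $|G_{T^n\omega}|_1$ is bounded along a sequence $n\to\infty$. Since $|\varphi^n(t)|_r\to0$ for each $r<1$, the claim follows from (\ref{eq:Y}).
\end{proof}

By Kingman's theorem (\cite{Kin}), there are constants $\lambda_1\ge\dots\ge\lambda_d$ and $\lambda_1^0\ge\dots\ge\lambda_d^0$ such that, almost everywhere,
\[
\tfrac1n\log|\wedge^jB^{(n)}_\omega|_1\to\lambda_1+\dots+\lambda_j,\qquad
\tfrac1n\log|\wedge^jB^{(n)}_\omega|_0\to\lambda_1^0+\dots+\lambda_j^0.
\]
The limits are the same with $T^{-n}\omega$ in place of $\omega$. We put $\lambda_{\max}=\lambda_1$. Since $|\cdot|_0\le|\cdot|_1$, with equality on $R^\times$, we have
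\begin{equation}\label{eq:GK}
\lambda_1^0+\dots+\lambda_j^0\le\lambda_1+\dots+\lambda_j,\quad\text{with equality for }j=d.
\end{equation}

For $y\in\Sol_\omega$, put
\[
y_n=\Phi^{-n}y\in\Sol_{T^n\omega},\qquad A_n(y)=|y_n(0)|=|B^{(n)}_\omega(0)^{-1}y(0)|.
\]
We have $\Delta(A_n,A_{n+1})\le b(T^n\omega)=o(n)$, so Lemma \ref{lem:flag} applies to $(A_n)$. Hence $\chi(y)=\lim n^{-1}\log A_n(y)$ exists. It defines a flag $S(\omega)$ on $\Sol_\omega$ with jumps $-\lambda^0_j$.

\begin{dfn}
The {\it generic family} is $(\tau(G_\omega),\tau(B_\omega))$, over the field $\EE$ and for the lift $\varphi(z)=\tau(\varphi(t))-\varphi(t)$.
\end{dfn}

The map $\tau$ commutes with derivations and with $\varphi$, and $|\tau(f)|_r=|f|_1$. So the generic family is a Frobenius family, and both of its lists of exponents equal $(\lambda_j)$.

\section{Bounded solutions and the key estimate}\label{sec:bd}

We first show that boundedness on the generic disc is detected, up to a small error, by finitely many derivatives. The use of such a sequence of norms goes back to P.~Robba (\cite{Rob}).

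Let $H_0=I,H_1,H_2,\dots$ be matrices in $\M_d(R)$. For $u\in\EE^d$ and $k\le\infty$, put
\[
\|u\|_k=\sup_{j\le k}|H_ju|,\qquad V=\{u\in\EE^d;\ \|u\|_\infty<\infty\}.
\]

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $k$ such that $\dist(u,V)\le\delta\|u\|_k$ for all $u\in\EE^d$.
\item[(ii)] Let $P\in\GL_d(R)$ and $c,\gamma>0$, and suppose $|Pu|\ge\gamma|u|$ on $V$. Then, for all large $k$,
\[
\max(|Pu|,c\|u\|_k)\ge\gamma|u|\qquad(u\in\EE^d).
\]
\item[(iii)] If $V\ne0$, the numbers $\inf_V|Pu|/|u|$ and $\sup_V\|u\|_\infty/|u|$ are obtained by countably many limiting operations from the absolute values of the minors formed from the rows of $P$ and the $H_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Lambda_k\subset\mathcal{O}_{\EE}^d$ be the unit ball of $\|\cdot\|_k$. For each $i$, the images of the $\Lambda_k$ modulo $\pi^i$ decrease in a module of finite length, so they stabilize. The stable images form a surjective inverse system. Its limit lies in each of the closed sets $\Lambda_k$, hence in $\Lambda_\infty$. Thus $\Lambda_k$ and $\Lambda_\infty$ have the same image modulo $\pi^i$ for large $k$. This gives (i) by scaling.

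(ii) Suppose $c\|u\|_k<\gamma|u|$. By (i), for $k$ large independently of $u$, we can write $u=v+w$ with $v\in V$, $|w|<|u|$ and $|Pw|<\gamma|u|$. Then $|Pu|=|Pv|\ge\gamma|u|$.

(iii) By (ii), the first number equals $\lim_{c\to0}\lim_{k\to\infty}\inf_u\max(|Pu|,c\|u\|_k)/|u|$. The second is given by the largest elementary divisor of $\Lambda_\infty$ in $V\cap\mathcal{O}_{\EE}^d$. By the proof of (i), the elementary divisors of $\Lambda_\infty$ are the limits of those of $\Lambda_k$ whose valuations stay bounded. In both cases (N2) applies.
\end{proof}

Part (ii) involves finitely many functions, so it persists slightly inside the disc.

\begin{lem}\label{lem:cone}
Let $P\in\GL_d(R)$ and $\gamma>0$, and suppose $|Pu|\ge\gamma|u|$ on $V$. Then there are $k$ and $r'<1$ such that, for $r'\le r<1$ and $u\in K\{t\}^d$,
\[
\max_{j\le k}|H_ju|_r\le2|u|_r\quad\Longrightarrow\quad|Pu|_r\ge\tfrac12\gamma|u|_r.
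\]
\end{lem}

\begin{proof}
Choose $k$ as in Lemma \ref{lem:lattice} (ii) with $c=\gamma/8$. Then the least singular value of the norm $\max(|Pu|,c\|u\|_k)$ is at least $\gamma$. By (N2), it is the largest weighted $d\times d$ minor divided by the largest weighted $(d-1)\times(d-1)$ minor. These minors are finitely many elements $f\in R$, and $|f|_r\to|f|_1$ as $r\to1$.

Now apply (N2) over a spherically complete field containing $(K\{t\},|\cdot|_r)$. For $r$ near $1$ we obtain
\[
\max\Big(|Pu|_r,\ \tfrac18\gamma\max_{j\le k}|H_ju|_r\Big)\ge\tfrac12\gamma|u|_r.
\]
Under the hypothesis on $u$, the second term on the left is at most $\gamma|u|_r/4$.
\end{proof}

We return to a Frobenius family. Let $V_\omega\subset\EE^d$ be the space $V$ attached to $H_j=G_{\omega,j}$. It consists of the initial values of the bounded generic solutions. Therefore $B_\omega\varphi(V_{T\omega})=V_\omega$.

Every $y\in\Sol_\omega$ satisfies Cauchy's inequality
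\begin{equation}\label{eq:Cauchy}
|G_{\omega,j}\,y|_r\le r^{-j}|y|_r.
\end{equation}
It follows that $V_\omega\ne0$, since otherwise Lemma \ref{lem:cone} would apply to a nonzero solution with $P=I$ and $\gamma=3$.

Let $\gamma_m^-(\omega)$ and $\gamma_m^+(\omega)$ be the infimum and the supremum of
\[
|B^{(m)}_\omega\varphi^m(v)|/|v|\qquad(0\ne v\in V_{T^m\omega}).
\]
By Lemma \ref{lem:lattice} (iii), they are measurable, and they are the same for the generic family. They are supermultiplicative and submultiplicative respectively. By Kingman's theorem, $m^{-1}\log\gamma_m^\pm$ converges almost everywhere and in mean to a constant $\beta^\pm$. Clearly $\beta^-\le\beta^+\le\lambda_{\max}$.

\begin{dfn}\label{dfn:PBQ}
The family is {\it PBQ} if $\beta^-=\beta^+$.
\end{dfn}

\begin{prop}[Key estimate]\label{prop:key}
For each $m$ there is a measurable function $\varrho_m:\Omega\to[r_0,1)$ such that, for almost every $\omega$, all $y\in\Sol_{T^m\omega}$ and $\varrho_m(\omega)\le r<1$,
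\[
\tfrac12\gamma_m^-(\omega)\,|y|_r\le|\Phi^my|_{r^{1/q^m}}\le2\gamma_m^+(\omega)\,|y|_r.
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:cone} twice, at the radius $r^{1/q^m}$. For the left inequality, take
\[
H_j=\varphi^m(G_{T^m\omega,j}),\quad P=B^{(m)}_\omega,\quad\gamma=\gamma_m^-(\omega),\quad u=\varphi^m(y).
\]
Here $V=\varphi^m(V_{T^m\omega})$. For the right inequality, take
\[
H_j=G_{\omega,j},\quad P=(B^{(m)}_\omega)^{-1},\quad\gamma=1/\gamma_m^+(\omega),\quad u=\Phi^my.
\]
In both cases (\ref{eq:Cauchy}) gives the hypothesis on $u$ for $r$ near $1$. The choices of $k$ and $r'$ in Lemma \ref{lem:cone} are governed by inequalities between minors, which may be tested at rational radii. So they can be made measurably.
\end{proof}

\section{Proof of Theorem \ref{thm:CT}}\label{sec:pf}

The following estimate holds in every Frobenius family.

\begin{prop}\label{prop:sandwich}
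For almost every $\omega$, uniformly in $0\ne y\in\Sol_\omega$,
\[
n\beta^--o(n)\le\log\big(|y|_{r_n}/A_n(y)\big)\le n\beta^++o(n).
\]
\end{prop}

\begin{proof}
We prove the lower bound. The upper bound is obtained in the same way from the right inequality of Proposition \ref{prop:key}.

Fix $\varepsilon>0$, and choose $m$ with $\int\log(\gamma_m^-/2)\,d\mathbb P>m(\beta^--\varepsilon)$. For an integer $l$, put
\[
f(\omega)=\begin{cases}\log(\gamma_m^-(\omega)/2)&\text{if }\varrho_m(\omega)\le r_l,\\ -\sum_{i<m}b(T^i\omega)&\text{otherwise.}\end{cases}
\]
By dominated convergence, we can fix $l$ such that $\int f\,d\mathbb P>m(\beta^--\varepsilon)$.

For $0\le j\le n$, put $x_j=\log|y_j|_{r_{n-j}}$. Then $|x_j-x_{j+1}|\le b(T^j\omega)$. This and Proposition \ref{prop:key} give
\[
x_j-x_{j+m}\ge f(T^j\omega)\qquad(0\le j\le n-m-l).
\]
Add these inequalities. After cancellation, the left side consists of $m$ terms equal to $x_0+O(1)$, minus $m$ terms equal to $x_n+o(n)$. Here we use $b(T^j\omega)=o(j)$. By Birkhoff's theorem,
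\[
x_0-x_n\ge n(\beta^--\varepsilon)-o(n),
\]
with an error independent of $y$.

It remains to compare $x_n=\log|y_n|_{r_0}$ with $\log A_n(y)$. The difference lies between $0$ and $\log|Y_{T^n\omega}|_{r_0}$. Choose $C$ such that $\{\omega;\ |Y_\omega|_{r_0}\le C\}$ has positive measure. Let $n_1<n_2<\cdots$ be the times at which $T^n\omega$ lies in this set. We have proved the bound for $n=n_k$.

By Birkhoff's theorem, $n_{k+1}/n_k\to1$, and $\Delta(A_n,A_{n_k})=o(n)$ for $n_k\le n\le n_{k+1}$. Since $|y|_{r_n}$ increases with $n$, the bound holds for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CT}]
Apply Proposition \ref{prop:sandwich} to the generic family and to a solution with $\chi(y)=-\lambda_{\max}$. Since $\ord(y)\ge0$, we get $\beta^+\ge\lambda_{\max}$. Thus $\beta^+=\lambda_{\max}$ in every family.

If the family is PBQ, then Proposition \ref{prop:sandwich} reads
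\[
|y|_{r_n}=q^{n\lambda_{\max}+o(n)}A_n(y).
\]
By Lemma \ref{lem:flag} for $(A_n)$, the growth is regular and $\ord(y)=\lambda_{\max}+\chi(y)$. The generic family is also PBQ, so the same holds for it. The special slopes are $\lambda_{\max}-\lambda_j^0$, and the generic slopes are $\lambda_{\max}-\lambda_j$. Now (Dw) is (\ref{eq:GK}).
\end{proof}

\begin{rem}\label{rem:point}
Let $M$ be a $(\varphi,\nabla)$-module over $R$. Our conventions on $\varphi$ can be arranged by extending $K$ and changing the Frobenius lift. If $A$ is the Frobenius matrix of $M$, then $B={}^tA^{-1}$ defines a family over a point, whose solution space is $\Sol(M)$. For $M$ PBQ, Theorem \ref{thm:CT} gives $\Sol_\lambda(M)\subset S_{\lambda-\lambda_{\max}}(\Sol(M))$ in the notation of \cite{Oh2}. This is the inclusion proved there. The opposite one is \cite[Theorem 2.3]{CT2}.
\end{rem}

\part{Dwork's conjecture and examples}

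\section{The volume of the solution space}\label{sec:vol}

In this section, $G$ is a single solvable system of degree at most $e$.

\begin{proof}[Proof of Theorem \ref{thm:radius}]
Stack the matrices $G_0,G_1,\dots$ into one matrix with $d$ columns. Give each row of $G_k$ the weight $k$. For a minor $D$, let $w(D)$ be the sum of the weights of its rows. By (N2),
\[
q^{\sigma_j(r)}=\sup_D|D|_0\,r^{w(D)},\qquad q^{\sigma_j^{\gen}(r)}=\sup_D|D|_1\,r^{w(D)},
\]
where $D$ runs over the $j\times j$ minors. This gives the first inequality.

For the second, take a spherically complete field $L\supset K$ and $\zeta\in L$ such that $|f(\zeta)|=|f|_r$ for all $f\in K\{t\}$. The closed discs of radius $r$ around $0$ and around $\zeta$ coincide. Expanding the solution $Yv$ at both centres gives
\[
\sup_k|G_k(0)v|\,r^k=\sup_k|G_k(\zeta)Y(\zeta)v|\,r^k\qquad(v\in L^d).
\]
The function $\det Y$ has no zero in the open unit disc and equals $1$ at the origin. Hence $|\det Y(\zeta)|=1$. Applying (N2) with $j=d$ to both sides, we find
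\[
q^{\sigma_d(r)}=\sup_D|D|_r\,r^{w(D)}.
\]
Write $G=P/h$. By induction, $G_k=P_k/h^k$ with $\deg P_k\le ek$. So $D$ has degree at most $e\,w(D)$, and $|D|_r\ge r^{e\,w(D)}|D|_1$. This is the second inequality.

Since $G_0=I$, each entry of $G_k$ is, up to sign, a $d\times d$ minor of weight $k$. So the argument also shows that the generic system is solvable.
\end{proof}

\begin{prop}\label{prop:Dw}
If $G$ and its generic system have regular growth, then $G$ satisfies {\rm(Dw)}.
\end{prop}

\begin{proof}
By (N1), $\sigma_j(r)/\ell(r)$ tends to the sum of the $j$ largest special slopes. The same holds on the generic disc. Since $\ell(r^{e+1})=\ell(r)+O(1)$, Theorem \ref{thm:radius} shows that each special sum is at most the generic one, with equality for $j=d$.
\end{proof}

\section{Regular growth and the proof of Theorem \ref{thm:Dw}}\label{sec:reg}

\begin{dfn}\label{dfn:oc}
Suppose that $\varphi(t)$ is a polynomial of degree $q$. A Frobenius family is {\it overconvergent} if the following conditions hold.
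\begin{enumerate}
\item[(a)] Almost every $G_\omega$ has finite degree.
\item[(b)] There are $\eta<1$ and a function $C\ge1$ with $\log C$ integrable such that, for each $j$, the matrix $B_\omega$ is within $C(\omega)\eta^j$ of a matrix of degree at most $j$ for the norm $|\cdot|_1$.
\end{enumerate}
\end{dfn}

For any $\varphi$, we call a family {\it tame} if, for almost every $\omega$ and all $j$,
\[
\tfrac1m\log|\wedge^jB^{(m)}_{T^{-m}\omega}|_{r_m}\longrightarrow\lambda_1+\dots+\lambda_j.
\]

\begin{lem}\label{lem:tame}
Generic families and overconvergent families are tame.
\end{lem}

\begin{proof}
For a generic family this follows from $|\tau(f)|_r=|f|_1$.

For an overconvergent family, put $l=\lceil\sqrt m\,\rceil$ and write
\[
B^{(m)}_{T^{-m}\omega}=P\,\varphi^{m-l}\big(B^{(l)}_{T^{-l}\omega}\big),\qquad P=B^{(m-l)}_{T^{-m}\omega}.
\]
By Birkhoff's theorem, the second factor and its inverse have norm $q^{O(l)}$. So it suffices to show that $|\wedge^jP|_{r_m}/|\wedge^jP|_1\to1$.

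In the product $P$, replace each $B_{T^{-i}\omega}$ by an approximation of degree at most $m^2$. The resulting matrix $\tilde P$ has degree at most $m^2q^{m-l}$. By Birkhoff's theorem for $b$ and $\log C$,
\[
|\wedge^jP-\wedge^j\tilde P|_1\le\eta^{m^2}q^{O(m)},\qquad|\wedge^jP|_1\ge q^{-O(m)}.
\]
The degree bound gives
\[
|\wedge^j\tilde P|_{r_m}\ge r_0^{\,dm^2q^{-l}}|\wedge^j\tilde P|_1,
\]
and $m^2q^{-l}\to0$. These three estimates prove the claim.
\end{proof}

\begin{prop}\label{prop:regular}
In a tame family, almost every $G_\omega$ has regular growth. Its slopes are almost everywhere constant, and each has the form $\lambda_i-\lambda_j^0$.
\end{prop}

\begin{proof}
Let $\mu_1<\dots<\mu_h$ be the distinct $\lambda_j$. On $\Sol_\omega$, consider the norms
\[
N^\omega(w)=|w(0)|,\qquad N_m^\omega(w)=|\Phi^mw|_{r_m},
\]
where $\Phi^mw\in\Sol_{T^{-m}\omega}$. They are matrix norms in $w(0)$. We have $\Delta(N_m^\omega,N_{m+1}^\omega)\le b(T^{-m-1}\omega)=o(m)$.

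\smallskip
{\it The backward flag.} The maps $\varphi:(K\{t\},|\cdot|_{r_m})\to(K\{t\},|\cdot|_{r_{m+1}})$ are isometric. Embed their direct limit in a spherically complete field $L$. Let $\iota_m$ be the embedding of the $m$-th term, so that $\iota_{m+1}\varphi=\iota_m$. Put $P_m=\iota_m(B^{(m)}_{T^{-m}\omega})$. Then
\[
N_m^\omega(w)=|P_m\,\iota_0(w)|,\qquad P_{m+1}=\iota_{m+1}(B_{T^{-m-1}\omega})P_m.
\]
By tameness, Lemma \ref{lem:flag} applies to the norms $|P_m\cdot|$ on $L^d$. It gives a flag $F$ with
\[
N_m^\omega(w)=q^{o(m)}\max_iq^{m\mu_i}\dist(\iota_0(w),F_{i-1}).
\]
Put $W_i(\omega)=\{w\in\Sol_\omega;\ \iota_0(w)\in F_i\}$. Then $\dist(\iota_0(w),F_i)$ is a norm on the finite-dimensional $K$-vector space $\Sol_\omega/W_i(\omega)$. So it is equivalent to the quotient norm of $N^\omega$. Hence
\begin{equation}\label{eq:back}
\Delta\big(N_m^\omega,N^\omega[W(\omega),m\mu]\big)=o(m).
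\end{equation}
In particular, $s(N_m^\omega/N^\omega)/m$ tends to a measurable function $\kappa(\omega)$ with entries among the $\mu_i$. Moreover, $W_i(\omega)$ is the set of $w$ with $\limsup m^{-1}\log N_m^\omega(w)\le\mu_i$.

\smallskip
{\it Invariance.} For $w\in\Sol_{T\omega}$, we have $N_m^\omega(\Phi w)\le N_{m+1}^{T\omega}(w)$, because $r_m<r_{m+1}$. Thus $\Phi(W_i(T\omega))\subset W_i(\omega)$. Since $T$ preserves $\mathbb P$, the dimensions are equal almost everywhere. So $\Phi(W_i(T\omega))=W_i(\omega)$, and $\kappa$ is constant by ergodicity.

\smallskip
{\it Forward growth.} By Egorov's theorem, there is a set $\Omega_0$ of positive measure on which the norms $N_m^\omega$ satisfy the hypotheses of Lemma \ref{lem:flag} with a single sequence $(\delta_m)$. Then (\ref{eq:back}) holds uniformly on $\Omega_0$.

Let $y\in\Sol_\omega$, and let $n$ satisfy $T^n\omega\in\Omega_0$. Using the invariance of $W$, we get
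\[
|y|_{r_n}=N_n^{T^n\omega}(y_n)=q^{o(n)}A_n[W(\omega),n\mu](y),
\]
uniformly in $y$. Choose a basis $(e_i)$ of $\Sol_\omega$ adapted to both flags $W(\omega)$ and $S(\omega)$. Let $\kappa(e_i)$ be the jump of $W(\omega)$ at $e_i$. The basis is orthogonal for $A_n$ up to $q^{o(n)}$, so
\[
\Big|\sum_ic_ie_i\Big|_{r_n}=q^{o(n)}\max_i|c_i|\,q^{n(\kappa(e_i)+\chi(e_i))}.
\]
The ratio of consecutive times of visit to $\Omega_0$ tends to $1$. Hence the growth is regular, with slopes $\kappa(e_i)+\chi(e_i)$.

The slopes are measurable, being determined by the functions $\sigma_j(r)$. They are $T$-invariant, because $\Phi$ preserves orders. So they are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dw}]
By Lemma \ref{lem:tame}, Proposition \ref{prop:regular} applies to the family and to its generic family. Now use Proposition \ref{prop:Dw}.
\end{proof}

\section{Hypergeometric equations}\label{sec:hyp}

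In this section, we prove Theorem \ref{thm:hyp}. Frobenius intertwiners between hypergeometric equations, and their analytic dependence on the parameters, are due to Dwork (\cite{Dw3}; see also \cite{Ked}). We construct them directly, because we need uniform bounds and the PBQ property.

For $s\in\Z_p$, write $s=\bar s+p\fl{s/p}$ with $\bar s\in\{0,\dots,p-1\}$. Let $\Omega=\Z_p^{2d}$ with Haar measure, and put
\[
T(a,b)=(a',b'),\qquad a_i'=\fl{a_i/p},\quad b_i'=\fl{b_i/p}+1.
\]
This is a Bernoulli shift, with digits $0,\dots,p-1$ for the $a_i$ and $-p,\dots,-1$ for the $b_i$. For $\omega=(a,b)$, put
\[
P(s)=\prod_i(s+a_i),\quad Q(s)=\prod_i(s+b_i),\quad\rho_k(\omega)=\prod_{i,j}(a_i-b_j+k).
\]
We write $P_T,Q_T$ for the polynomials attached to $T\omega$. The operator $L_\omega=Q(\theta)-xP(\theta+1)$ sends $\sum c(s)x^s$ to $\sum(Q(s)c(s)-P(s)c(s-1))x^s$.

Let $\xi\ne0,1$ be a Teichm\"uller point, and put $K=\Q_p(\xi)$ and $t=x-\xi$. Take $q=p$. Let $\varphi$ be the Frobenius on $K$, extended by $\varphi(x)=x^p$. Then $\varphi(t)=(t+\xi)^p-\xi^p$. Let $G_\omega$ be the system satisfied by $(y,\theta y,\dots,\theta^{d-1}y)$ when $L_\omega y=0$. It has degree at most $2$.

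Since there are countably many $\xi$, Theorem \ref{thm:hyp} follows from Propositions \ref{prop:hyp1} and \ref{prop:hyp2} below.

\subsection{Preliminaries}

\begin{lem}\label{lem:DR}
We have $|G_{\omega,k}|_1=O(k^{d-1})$, uniformly in $\omega$.
\end{lem}

\begin{proof}
We use the theorem of Dwork and Robba (\cite{DR}): if an equation of order $d$ has a basis of solutions analytic on the generic disc, then $y^{(k)}/k!$ is a combination of $y,\dots,y^{(d-1)}$ whose coefficients have Gauss norm $O(k^{d-1})$, with a constant depending only on $d$ and $p$.

Suppose that the parameters are integers with $-b_1<-a_1<\dots<-b_d<-a_d$. For each $i$, the recurrence $Q(s)c(s)=P(s)c(s-1)$ has a nonzero solution supported on $-b_i\le s<-a_i$. So $L_\omega$ has a basis of Laurent polynomial solutions, and the bound holds. Such $\omega$ are dense in $\Omega$, and $G_{\omega,k}$ is polynomial in $\omega$.
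\end{proof}

Let $L_\omega y=0$. Then $Q(\theta)y$ is a solution of $L_{a,b-1}$, where $1$ is subtracted from each $b_i$. The resultant of $Q(s)$ and $P(s+1)$ is $\pm\rho_1(\omega)$. Since $P(\theta+1)y=x^{-1}Q(\theta)y$, there are $U_1,U_2\in\Z_p[s]$ of degree less than $d$ with
\begin{equation}\label{eq:contig}
\rho_1(\omega)\,y=\big(U_1(\theta)+U_2(\theta)x^{-1}\big)Q(\theta)y.
\end{equation}

Let $f=\sum f_k\binom sk$ be a locally analytic function $\Z_p\to\Q_p$. By Amice's theorem (\cite{Am}), the $f_k$ decay geometrically. The decay is uniform when $f$ depends locally analytically on $(s,\omega)\in\Z_p\times\Omega$. Hence
\[
f(\theta)=\sum_kf_k\,\frac{x^k}{k!}\Big(\frac d{dx}\Big)^k
\]
acts continuously on the analytic functions on the special or the generic disc. It sends $x^s$ to $f(s)x^s$. Polynomials are dense, so identities between such operators can be checked on the monomials $x^s$. On bounded functions, $f(\theta)$ has norm at most $\sup|f|$.

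\subsection{The Frobenius family}

Put $\epsilon(s,\alpha)=1$ if $\bar s+\bar\alpha\ge p$, and $\epsilon(s,\alpha)=0$ otherwise. Let $\Gamma_p$ be Morita's gamma function. With $m=\fl{s/p}$, define
\[
u(s)=\prod_i\frac{\Gamma_p(s+a_i+1)}{\Gamma_p(s+b_i+1)},
\]
\[
g_\omega(s)=u(s)\prod_i\big(p(m+a_i'+1)\big)^{\epsilon(s,a_i)}\prod_i\big(p(m+b_i')\big)^{1-\epsilon(s,b_i)}.
\]
These functions are locally analytic in $(s,\omega)$, and $|u|=1$. Put
\[
\Phi_\omega=\sum_{j=0}^{p-1}x^j\,\varphi\circ g_\omega(j+p\theta).
\]
On polynomials over $\Q_p$, it sends $\sum c(m)x^m$ to $\sum g_\omega(s)c(\fl{s/p})x^s$.

\begin{prop}\label{prop:hyp1}
The operators $\Phi_\omega$ make $(G_\omega)$ an overconvergent Frobenius family.
\end{prop}

\begin{proof}
Recall that $\Gamma_p(s+1)/\Gamma_p(s)$ equals $-s$ if $p\nmid s$, and $-1$ otherwise.

Suppose $p\nmid s$. Then $\epsilon(s,\alpha)\ne\epsilon(s-1,\alpha)$ exactly when $p\mid s+\alpha$. In that case the carry changes from $0$ to $1$, and $s+\alpha=p(m+\fl{\alpha/p}+1)$. Comparing factor by factor, we get
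\[
Q(s)g_\omega(s)=P(s)g_\omega(s-1).
\]
Suppose $s=pm$. Then $\epsilon(s,\alpha)=0$, and $\epsilon(s-1,\alpha)=1$ exactly when $p\nmid\alpha$. With $w(m)=p^du(pm)Q(pm)$, this gives
\[
Q(s)g_\omega(s)=w(m)Q_T(m),\qquad P(s)g_\omega(s-1)=w(m)P_T(m).
\]
Together these identities say that
\[
L_\omega\circ\Phi_\omega=\varphi\circ w(\theta)\circ L_{T\omega}.
\]
So $\Phi_\omega$ carries solutions of $L_{T\omega}$ to solutions of $L_\omega$.

For such a solution $y$, expand $\theta^i\Phi_\omega y$ in Mahler series and express $y^{(k)}/k!$ through $G_{T\omega,k}$. By Lemma \ref{lem:DR}, we obtain a matrix $B_\omega\in\M_d(R)$ satisfying Definition \ref{dfn:family} (a). It is a series whose $k$-th term has denominator dividing $\varphi(x(1-x))^k$, has degree $O(k)$, and has norm $O(\eta^k)$ for some $\eta<1$, uniformly in $\omega$. So $B_\omega$ is continuous in $\omega$ and satisfies Definition \ref{dfn:oc} (b) with $C$ constant.

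It remains to bound the inverse. Put $v(s)=p^{-d}u(s)^{-1}$ for $p\mid s$, and $v(s)=0$ otherwise. Then $v(\theta)\Phi_\omega y=\varphi(Q_T(\theta)y)$. By (\ref{eq:contig}) for $T\omega$,
\[
\rho_1(T\omega)\,\varphi(y)=\big(U_1(\theta/p)+U_2(\theta/p)x^{-p}\big)v(\theta)\,\Phi_\omega y.
\]
Expanding as before, we get a uniformly bounded matrix $D_\omega\in\M_d(R)$ with $D_\omega B_\omega=\rho_1(T\omega)I$. Since $\log|\rho_1|$ is integrable, conditions (b) and (c) of Definition \ref{dfn:family} follow.
\end{proof}

\begin{prop}\label{prop:hyp2}
This family is PBQ.
\end{prop}

\begin{proof}
The $n$-fold composite is
\[
\Phi^n=\sum_{j<p^n}x^j\,\varphi^n\circ g_{n,j}(\theta),\qquad g_{n,j}(m)=\prod_{l<n}g_{T^l\omega}\big(\fl{(j+p^nm)/p^l}\big).
\]
In this proof, $P$ and $Q$ denote the polynomials of $T^n\omega$. We claim that
\begin{equation}\label{eq:factor}
g_{n,j}=c_{n,j}\,u_{n,j}\,\Pi_{n,j},
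\end{equation}
where $c_{n,j}\in\Q_p^\times$, the function $u_{n,j}$ is locally analytic with $|u_{n,j}|=1$, and $\Pi_{n,j}$ is a monic divisor of $P(m+1)Q(m-1)Q(m)$.

Put $s=j+p^nm$. The carries at the levels $l<n$ depend only on $j$. So, apart from units, $g_{n,j}$ is a product of affine functions of $m$. An affine function without a zero in $\Z_p$ has constant absolute value. Thus it suffices to count the factors that have a zero. We do this for one parameter at a time, writing $\epsilon_l$ for its carry at level $l$.

Take a parameter $a_i$, with iterates $a_i^{(l)}$, and put $\alpha_l=\fl{s/p^l}+a_i^{(l)}+1$. For $1\le l\le n$, the factor $p\alpha_l$ occurs exactly when $\epsilon_{l-1}=1$. If $\alpha_l(m_0)=0$ and $l<n$, then $\epsilon_l=0$ and $\alpha_{l+1}(m_0)=0$. So at most one factor with a zero occurs, and it is proportional to $\alpha_n=m+a_i^{(n)}+1$.

Take a parameter $b_i$, and put $\delta_l=\fl{s/p^l}+b_i^{(l)}$. The factor $p\delta_l$ occurs exactly when $\epsilon_{l-1}=0$, and $\delta_{l+1}=\fl{\delta_l/p}+1-\epsilon_l$. If $\delta_l(m_0)=0$, then $\delta_{k}(m_0)=1-\epsilon_{k-1}$ for all $k>l$. So $m_0+b_i^{(n)}\in\{0,1\}$, and every later $\delta_k$ that occurs takes the value $1$ at $m_0$. Such a $\delta_k$ is a unit unless $k=n$. Therefore the factors with a zero divide $(m+b_i^{(n)}-1)(m+b_i^{(n)})$. This proves (\ref{eq:factor}).

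Now let $y$ be a bounded solution of $L_{T^n\omega}$ on the generic disc. Modulo the maximal ideal of $\mathcal O_{\EE}$, the $x^j$ with $j<p^n$ form a basis of the power series in $z$ over the power series in $z^{p^n}$. Also, $u_{n,j}(\theta)$ is an isometry. Hence
\[
|\Phi^ny|_1=\max_j|c_{n,j}|\,|\Pi_{n,j}(\theta)y|_1.
\]
The function $Q(\theta-1)Q(\theta)y$ solves the equation with $b$ shifted by $-2$. Applying (\ref{eq:contig}) three times, we get
\begin{align*}
|y|_1\ge|\Pi_{n,j}(\theta)y|_1&\ge|P(\theta+1)Q(\theta-1)Q(\theta)y|_1\\
&=|Q(\theta-2)Q(\theta-1)Q(\theta)y|_1\ge|\rho(T^n\omega)|\,|y|_1,
\end{align*}
where $\rho=\rho_1\rho_2\rho_3$.

Put $C(\omega)=\sup_{V_\omega}\|u\|_\infty/|u|$. This function compares the supremum norm of a bounded generic solution with its initial value. It is finite, and it is measurable by Lemma \ref{lem:lattice} (iii). We have shown that
\[
\gamma_n^+(\omega)/\gamma_n^-(\omega)\le C(\omega)\,C(T^n\omega)/|\rho(T^n\omega)|.
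\]
By recurrence, the right side is bounded along a sequence $n\to\infty$, for almost every $\omega$. Hence $\beta^+=\beta^-$.
\end{proof}

\section{An example with explicit slopes}\label{sec:ex}

In the presence of a Frobenius structure, the log-growth slopes are rational. The following example shows that this part of the theory does not extend to families. Its special fibre is a simple case of the random matrix products studied in \cite{VP}.

Let $K=\Q_p$, $\varphi(t)=t^p$ and $0<\vartheta\le1$. Let $U_0,U_1,\dots$ be Haar-distributed in $\GL_2(\Z_p[\![t]\!])$. Let $\epsilon_0,\epsilon_1,\dots$ equal $1$ with probability $\vartheta$, and $0$ otherwise. We take all of these independent, and let $T$ be the shift. Put
\[
B_\omega=U_0\begin{pmatrix}1&0\\0&p^{-\epsilon_0}\end{pmatrix},\qquad
G_\omega=\sum_{n\ge0}p^nt^{p^n-1}B^{(n)}_\omega\varphi^n(U_n'U_n^{-1})(B^{(n)}_\omega)^{-1}.
\]
The terms of the series are integral and tend to zero $t$-adically. So $(G_\omega,B_\omega)$ is a Frobenius family.

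Put $k_n=\epsilon_0+\dots+\epsilon_{n-1}$. Modulo $p$, the matrix $p^{k_n}B^{(n)}_\omega$ is a product of invertible matrices and $k_n$ projections onto the second coordinate. Between two consecutive projections stands a Frobenius pull-back of a Haar-distributed matrix. Its lower right entry is almost surely nonzero in $\mathbb F_p[\![t]\!]$. Hence $|B^{(n)}_\omega|_1=p^{k_n}$, and $(\lambda_1,\lambda_2)=(\vartheta,0)$.

At $t=0$, the lattice $B^{(n)}_\omega(0)\Z_p^2$ makes $k_n$ steps of the simple random walk on the $(p+1)$-regular tree. This walk has speed $(p-1)/(p+1)$. Hence
\[
(\lambda_1^0,\lambda_2^0)=\Big(\frac{p\vartheta}{p+1},\frac{\vartheta}{p+1}\Big).
\]
If $\dim V_\omega=2$ almost everywhere, then $Y_\omega\in\GL_2(R)$. In that case (\ref{eq:Y}) and recurrence give $\lambda_1=\lambda_1^0$, which is false. So $\dim V_\omega=1$ almost everywhere, and the family is PBQ.

By Theorem \ref{thm:CT}, almost every $G_\omega$ has generic log-growth slopes $0$ and $\vartheta$, and special log-growth slopes $\vartheta/(p+1)$ and $p\vartheta/(p+1)$.

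\end{document}
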